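# Instantaneous loss of all logarithmic derivatives for the 2D Euler equations at critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cozzi, Harrison and Radke proved that for $0<\alpha\le 1/2$ the norm of a 2D Euler solution in the logarithmically refined space $H^{2,\alpha}$ can be unbounded as $t\to0^+$. We show that for $\alpha<1/2$ there are small data whose solution lies in no space $H^{2,\beta}$, $\beta\in\mathbb R$, at any time $t\neq0$. At $\alpha=1/2$ a solution can still leave $H^{2,1/2}$ for all $t\ne0$, but every solution stays for a positive time in all $H^{2,\beta}$ with $\beta<1/2$. We also prove that the Harrison–Radke condition for well-posedness in critical Besov and Triebel–Lizorkin spaces of generalized smoothness is necessary, with a quantitative loss of regularity when it fails.

## 1. Introduction

Consider the Euler equations on $\mathbb R^2$:
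$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}.$$

We use the following classical facts [Y, MB]. Each $\omega_0\in L^1\cap L^\infty$ generates a unique global solution bounded in $L^1\cap L^\infty$. It is transported by an area-preserving flow, and its velocity is bounded and log-Lipschitz, with constants controlled by $\|\omega_0\|_{L^1\cap L^\infty}$. Data with $\omega_0\in C_c^\infty$ or $u_0\in H^\infty$ generate global smooth solutions and flows, depending continuously on the data.

Let $S_j$, $j\ge0$, be the usual Littlewood–Paley low-pass operators. Their symbols take values in $[0,1]$, equal $1$ for $|\xi|\le2^j$, and vanish for $|\xi|\ge2^{j+1}$. Put $S_j=0$ for $j<0$ and $\Delta_j=S_j-S_{j-1}$. For a positive sequence $\psi=(\psi_j)_{j\ge0}$ define
$$\|u\|_{B^{s,\psi}_{p,q}}=\big\|\,2^{js}\psi_j\|\Delta_ju\|_{L^p}\big\|_{\ell^q},\qquad \|u\|_{F^{s,\psi}_{p,q}}=\big\|\,\|2^{js}\psi_j\Delta_ju\|_{\ell^q}\big\|_{L^p}.$$
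For $\beta\in\mathbb R$, the space $H^{2,\beta}$ has norm $\|(1+|\xi|^2)\log^\beta(e+|\xi|)\,\hat u\|_{L^2}$. It equals $B^{2,\psi}_{2,2}$ with $\psi_j=(j+1)^\beta$.

### Previous results

* Bourgain and Li [BL] proved strong ill-posedness in $H^2$, in $W^{1+2/p,p}$, and in $B^{1+2/p}_{p,q}$, for $1<p<\infty$ and $q>1$. Simpler Sobolev proofs are in [EJ, KJ].
* Harrison and Radke [HR] proved global well-posedness in $B^{1+2/p,\psi}_{p,q}$ if $\sum\psi_j^{-q'}<\infty$, and in $F^{1+2/p,\psi}_{p,q}$ if $\sum\psi_j^{-p'}<\infty$. Here $1<p,q<\infty$ and $\psi$ is nondecreasing and slowly varying. This includes $H^{2,\alpha}$ for $\alpha>1/2$.
* Cozzi, Harrison and Radke [CHR] constructed, for $0<\alpha\le1/2$, small $u_0\in H^{2,\alpha}\cap C^\infty$ with $\limsup_{t\to0^+}\|u(t)\|_{H^{2,\alpha}}=\infty$. Their vorticity is not compactly supported. They left open the cases of $p\neq2$ and of general weights.
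* Recent endpoint results are norm inflation in $B^1_{\infty,q}$, $1<q<\infty$, by Shikh Khalil [SK], and strong ill-posedness in $W^{3,1}$ by Ban, Guo and Zhang [BGZ].

These critical ill-posedness theorems concern the norm in which the datum is given. Loss of a definite amount of regularity is known *below* the critical level: for vorticity in $W^{1,p}$, $p<2$, by Jeong [J], and for vorticity in $H^s$, $0<s<1$, by Córdoba, Martínez-Zoroa and Ożański [CMO]. Elgindi and Jeong [EJ, §4.1] asked whether $H^1$ vorticity can degenerate further than leaving $L^\infty_tH^1$. I know of no earlier theorem giving such a gap for these critical spaces.

### New results

**Theorem 1.** Let $0\le\alpha\le1/2$ and $\delta>0$. There is a divergence-free $u_0$ with $\|u_0\|_{H^{2,\alpha}}+\|\omega_0\|_{L^1\cap L^\infty}\le\delta$ such that $u(t)\notin H^{2,\alpha}$ for every $t\neq0$. If $\alpha<1/2$, then moreover
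$$u(t)\notin\bigcup_{\beta\in\mathbb R}H^{2,\beta}\qquad\text{for every }t\ne0, \tag{1.1}$$
and in fact
$$\int|\xi|^4\,e^{-\log^\nu(e+|\xi|)}\,|\hat u(t,\xi)|^2\,d\xi=\infty\qquad\text{for every }t\neq0\text{ and }\nu<\tfrac{1-2\alpha}4 .$$
One can require either of the following:

(a) $\omega_0$ is continuous, compactly supported, and smooth outside the origin;

(b) $u_0\in C^\infty(\mathbb R^2)$.

There is also a single datum in $\bigcap_{\alpha<1/2}H^{2,\alpha}$ satisfying (1.1).

This is a special case of the next theorem. Call $\psi$ *admissible* if it is nondecreasing, $\psi_0\ge1$, and $\psi_{j+1}/\psi_j\to1$.

**Theorem 2.** Let $\psi$ be admissible, $1\le p<\infty$ and $1\le q\le\infty$. Let either $X=B^{1+2/p,\psi}_{p,q}$ and $r=q$, or $X=F^{1+2/p,\psi}_{p,q}$ and $r=p$. Suppose that $r>1$ and
$$\Sigma_j:=\sum_{i=0}^j\psi_i^{-r'}\longrightarrow\infty .$$
Given any positive sequence $\varepsilon_j\to0$, put
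$$\gamma=\min\Big\{\frac14,\frac1{2r'}\Big\},\qquad\tilde\psi_j=\psi_j\exp(-\varepsilon_j\Sigma_j^{\gamma}).$$
Then for every $\delta>0$ there is a divergence-free $u_0$ with $\|u_0\|_X+\|\omega_0\|_{L^1\cap L^\infty}\le\delta$ such that
$$u(t)\notin B^{1+2/P,\tilde\psi}_{P,\infty}\qquad\text{for every }t\neq0\text{ and }1\le P<\infty .$$
In particular, $u(t)\notin X$ for every $t\ne0$. One can require either (a) or (b).

Thus the conditions of [HR] are necessary as well as sufficient. The space $W^{1+2/p,p,\alpha}$ of [CHR] is $F^{1+2/p,\psi}_{p,2}$ with $\psi_j=(j+1)^\alpha$, by the Mikhlin and Littlewood–Paley theorems. So Theorem 2 also proves the ill-posedness expected in [CHR] for $1<p<\infty$ and $0<\alpha\le1-1/p$.

*Deduction of Theorem 1.* Take $p=q=P=2$, so that $\gamma=1/4$, and take $\varepsilon_j=1/\log(2+\Sigma_j)$. For $\psi_j=(j+1)^\alpha$ we have $\Sigma_j\asymp j^{1-2\alpha}$ if $\alpha<1/2$, and $\Sigma_j\asymp\log j$ if $\alpha=1/2$. This gives everything but the last assertion. For that, take $\psi_j=(j+j_0)^{1/2}\log^{-2}(j+j_0)$ with $j_0$ large. Then $\Sigma_j\asymp\log^5j$, so $\tilde\psi_j$ decays faster than every power of $j$. ∎

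The restriction $\alpha<1/2$ in (1.1) is sharp.

**Theorem 3.** There are absolute constants $c,C>0$ with the following property. For every divergence-free $u_0\in H^{2,1/2}$, the Euler equations in velocity form have a unique solution in $L^\infty([-T,T];H^1)$, where $T=c/\|u_0\|_{H^{2,1/2}}$. For $|t|\le T$ it satisfies
$$\sum_{j\ge0}(j+1)\,e^{-2\sqrt{\log(j+3)}}\;2^{4j}\|\Delta_ju(t)\|_{L^2}^2\le C\|u_0\|^2_{H^{2,1/2}} . \tag{1.2}$$
Moreover $u\in C([-T,T];H^{2,\beta})$ for every $\beta<1/2$.

Together with [HR], this determines short-time propagation in the logarithmic scale:

| Data in $H^{2,\alpha}$ | Exponents $\beta\le\alpha$ such that every solution stays in $H^{2,\beta}$ for a short time |
|---|---|
| $\alpha>1/2$ | all $\beta\le\alpha$ [HR] |
| $\alpha=1/2$ | exactly $\beta<1/2$ |
| $0\le\alpha<1/2$ | none, not even negative $\beta$ |

I do not claim that $\gamma$ is optimal. The question in [EJ] about leaving $W^{1,p}$, $p<2$, is not decided here.

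### Method and credit

We use vorticity that is odd in both variables and made of nested bubbles, each strained by the larger ones. This setting and the leading-order description of the velocity come from [BC, KS, BL, EJ]. Bubble-by-bubble tracking appears in [JY, KJ], and related leading-order models appear in [E, SK]. In [BL, JY, CHR], bubbles of total amplitude $A$ yield a lower bound for the deformation that is a power of $A$. Such a bound can detect the loss of only finitely many logarithms.

The new ingredient is a deformation of size $\exp(c\sqrt{AT})$ at time $T$. Our bubbles change sign within each quadrant. They produce no strain in their rest position, and they amplify any deformation of that position. If $W$ is the logarithmic deformation of a bubble and $y$ is the total amplitude outside it, then formally
$$\partial_y\partial_tW=g(W),\qquad g(0)=0<g'(0).$$
This equation has travelling fronts $\phi(\kappa y+(t-T)/\kappa)$, which move from small scales to large ones. Taking $\kappa=\sqrt{T/A}$ gives $W\asymp\sqrt{AT}$ at the innermost bubble. The state ahead of the front is unstable, so we select the initial shapes of the bubbles by Brouwer's theorem. Sections 2–5 carry this out for the Euler equations.

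The proof of Theorem 3 uses a losing estimate in the style of [BC, BCD] and, as in [V], follows dyadic blocks along the flow.

## 2. The profile

Let $k(\zeta)=\operatorname{sech}^2(2\zeta)$, $I_+=[-1,-\frac12]$ and $I_-=[-\frac14,\frac14]$. Choose smooth, nonnegative, nonzero functions $h_\pm$ supported in $I_\pm$ with $\int h_+k=\int h_-k$. Put
$$h=h_+-h_-,\qquad g(W)=\int h(\zeta)\,k(\zeta+W)\,d\zeta .$$
After multiplying $h$ by a positive constant, $|g|\le1$. The function $g$ and its derivatives decay exponentially.

If a continuous function $m$ satisfies $\min_{I_+}m>\max_{I_-}m$, then $\int hkm>0$. The function $\log k$ is strictly concave. Both $1/k$ and $k''/k=8(3\tanh^22\zeta-1)$ increase with $|\zeta|$. So we may take $m=k'/k$, $k''/k$, $1/k$, and $\operatorname{sgn}(W)\,k(\cdot+W)/k$. This gives
$$g(0)=0,\quad g'(0)>0,\quad g''(0)>0,\quad\int_{\mathbb R}g>0,\quad Wg(W)>0\ \ (W\neq0). \tag{2.1}$$

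Define
$$G(W)=\int_0^Wg,\qquad H(W)=\int_W^\infty g .$$
Both are bounded. By (2.1), $H\ge0$ on $\mathbb R$, and $H(W)\to0$ as $W\to+\infty$.

Fix $\theta\in(0,\frac12]$ such that $g'>0$ and $g''>0$ on $[-2\theta,2\theta]$. Let $\phi$ solve
$$\phi'=\sqrt{2G(\phi)},\qquad\phi(0)=\theta .$$
Since $G(W)\asymp W^2$ near $0$, the solution is global and positive, and $\phi'(z)\le Ce^{cz}$ for $z\le0$. Also $\phi''=g(\phi)>0$. Hence $\phi$ and $\phi'$ are increasing, and $\phi'''$ is bounded.

## 3. A travelling front

Let $a_1,\dots,a_n>0$ satisfy
$$A:=\sum_ja_j,\qquad\max_ja_j\le1/A .$$
In particular $\sum a_j^2\le1$. We consider functions $W_j\in C^1([0,T'])$ whose derivatives $\lambda_j=\dot W_j$ satisfy
$$|\lambda_1|\le\Lambda,\qquad|\lambda_{j+1}-\lambda_j-a_jg(W_j)|\le\Lambda a_j/A\quad(1\le j<n). \tag{3.1}$$
Let $\Pi$ be the nearest-point projection of $\mathbb R$ onto $[-1,1]$.

**Proposition 4.** Let $\Lambda,T'\ge1$ and $0<T\le\theta/(12\Lambda)$. Suppose $A$ is sufficiently large in terms of $\Lambda,T,T'$. Then there are $t_j\in[0,T]$ and $\theta_j\in\mathbb R$, depending only on $T$ and $(a_j)$, with the following property. If (3.1) holds and
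$$W_j(0)=\Pi\Big(\theta_j-\int_0^{t_j}\lambda_j\,dt\Big)\qquad(1\le j\le n), \tag{3.2}$$
then $W_n(t)\ge c\sqrt{AT}$ for all $t\in[T,T']$. Here $c>0$ is absolute.

*Proof.* We use twice the following consequence of induction and Minkowski's inequality. For nonnegative numbers,
$$x_{i+1}\le(x_i^2+e_i)^{1/2}+e_i'\ \ (i\le j)\quad\Longrightarrow\quad x_{j+1}\le x_1+\Big(\sum_{i\le j}e_i\Big)^{1/2}+\sum_{i\le j}e'_i . \tag{3.3}$$

Set
$$L=\sqrt{AT},\quad\kappa=T/L,\quad y_j=\sum_{i<j}a_i,\quad\tau_j=T-\kappa^2y_j,\quad T_1=T-\kappa\sqrt L,$$
$$\Phi_j(t)=\phi\Big(\frac{t-\tau_j}\kappa\Big),\qquad t_j=\min\{\tau_j,T_1\},\qquad\theta_j=\Phi_j(t_j).$$
Since $\kappa^2=T/A$, the $t_j$ are positive and nonincreasing. By Taylor's formula, $\dot\Phi_{j+1}-\dot\Phi_j=a_jg(\Phi_j)+O(\kappa a_j^2)$. So for large $A$,
$$|\dot\Phi_{j+1}-\dot\Phi_j-a_jg(\Phi_j)|\le a_j/A . \tag{3.4}$$
On $[0,T_1]$ we also have $0\le\dot\Phi_1\le(L/T)\,\phi'(-\sqrt L)\le1$.

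**Step 1: ahead of the front.** On $[0,T_1]$ define
$$Z_j=W_j-\Phi_j,\qquad D_j=g(W_j)-g(\Phi_j),\qquad\nu_j=\dot Z_j-\sum_{i<j}a_i\mathbf 1_{\{t>t_i\}}D_i .$$
Then $\nu_j=\dot Z_j$ on $[0,t_j]$. By (3.1) and (3.4),
$$|\nu_1|\le2\Lambda,\qquad|\nu_{j+1}-\nu_j-a_j\mathbf 1_{\{t\le t_j\}}D_j|\le2\Lambda a_j/A . \tag{3.5}$$
We prove by induction that
$$\|\nu_j\|_{L^2(0,T_1)}\le6\Lambda\sqrt T,\qquad\text{and hence}\qquad\int_0^{T_1}|\nu_j|\le\theta/2 . \tag{3.6}$$
This holds for $j=1$. Suppose it holds up to $j$. The argument of $\Pi$ in (3.2) equals $\Phi_j(0)-\int_0^{t_j}\nu_j$, which lies in $[-2\theta,2\theta]$. So $\Pi$ acts as the identity, and $Z_j(t_j)=0$. On $[0,t_j]$ we therefore have $|Z_j|\le\theta/2$ and $0<\Phi_j\le\theta$. Thus $W_j$ and $\Phi_j$ stay in the interval where $g$ is increasing and convex.

Consider
$$\mathcal E_j=G(W_j)-G(\Phi_j)-g(\Phi_j)Z_j .$$
On $[0,t_j]$ it is nonnegative, and it vanishes at $t_j$. Moreover
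$$\dot{\mathcal E}_j=D_j\dot Z_j+\big(D_j-g'(\Phi_j)Z_j\big)\dot\Phi_j\ge D_j\dot Z_j ,$$
by convexity of $g$ and $\dot\Phi_j>0$. Hence $\int_0^{t_j}D_j\nu_j\le-\mathcal E_j(0)\le0$. Since $|D_j|\le2$, (3.5) gives
$$\|\nu_{j+1}\|_{L^2}\le\big(\|\nu_j\|_{L^2}^2+4Ta_j^2\big)^{1/2}+2\Lambda\sqrt T\,a_j/A .$$
By (3.3), $\|\nu_{j+1}\|_{L^2}\le(2\Lambda+2+2\Lambda)\sqrt T$. This proves (3.6), and $Z_j(t_j)=0$, for all $j$.

**Step 2: behind the front.** Put $c_0=\phi'(0)/2$. We claim that if $\tau_j<T_1$, then
$$W_j(t)\ge\frac\theta2+c_0\frac{t-\tau_j}\kappa\qquad(\tau_j\le t\le T_1). \tag{3.7}$$
Argue by induction on $j$. For $t\in(\tau_j,T_1]$, let $m\le j$ be the least index with $t_m<t$. For $m\le i<j$ we have $t_i=\tau_i<t$, so $g(W_i(t))>0$ by the induction hypothesis. The definition of $\nu_j$ and (3.4) give
$$\lambda_j-\nu_j\ \ge\ \dot\Phi_j-\sum_{m\le i<j}a_ig(\Phi_i)\ \ge\ \dot\Phi_m-1\ \ge\ \frac{\phi'(0)}\kappa-1\ \ge\ \frac{c_0}\kappa .$$
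Integrating, and using $W_j(\tau_j)=\theta$ and (3.6), proves (3.7).

Note that $(T_1-\tau_j)/\kappa=Ly_j/A-\sqrt L$. Hence $W_n(T_1)\ge c_0L/2$ for large $A$. Also $W_j(T_1)\ge c_0\sqrt L$ whenever $y_j\ge2A/\sqrt L$. The remaining indices have total amplitude at most $2A/\sqrt L+1/A$. Consequently
$$\sum_ja_jH(W_j(T_1))=o(A)\qquad(A\to\infty), \tag{3.8}$$
uniformly for fixed $\Lambda,T,T'$.

**Step 3: persistence.** Let $I=[T_1,T']$. Since $H'=-g$ and $H\ge0$,
$$\int_I\lambda_j\,g(W_j)\,dt\le H(W_j(T_1)).$$
So (3.1) gives
$$\|\lambda_{j+1}\|_{L^2(I)}\le\Big(\|\lambda_j\|^2_{L^2(I)}+2a_jH(W_j(T_1))+T'a_j^2\Big)^{1/2}+\Lambda\sqrt{T'}\,a_j/A .$$
By (3.3) and (3.8), $\|\lambda_n\|_{L^2(I)}=o(\sqrt A)$. Hence on $I$ we have $W_n\ge c_0L/2-o(\sqrt A)\ge c_0L/4$ for large $A$. ∎

## 4. Realizing the front in an Euler flow

Let $\mathcal D$ be the set of functions in $C_c^\infty(\mathbb R^2\setminus\{0\})$ that are odd in each variable. On $Q=(0,\infty)^2$ use the coordinates
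$$x=(e^{\sigma+\zeta},e^{\sigma-\zeta}),\qquad dx=2e^{2\sigma}d\sigma\,d\zeta,\qquad\frac{x_1x_2}{|x|^4}=\frac{e^{-2\sigma}}4k(\zeta). \tag{4.1}$$
Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$. For $|w|\le1$, let $b_w\in\mathcal D$ be given on $Q$ by
$$b_w=\tfrac\pi2\,\chi(\sigma)\,h(\zeta-w).$$

A *chain of size $A$* consists of numbers $a_1,\dots,a_n>0$ and integers $m_1,\dots,m_n$ with
$$\sum a_j=A,\qquad a_j\le1/A,\qquad m_1\ge A,\qquad m_{j+1}\ge m_j+30 .$$
Given a chain, a background $f\in\mathcal D$ and $w\in[-1,1]^n$, let $\omega$ be the smooth solution with datum
$$f(x)+\sum_{j=1}^na_j\,b_{w_j}(2^{m_j}x). \tag{4.2}$$
By symmetry, its flow $Y_t$ fixes the origin and preserves $Q$. Write $\omega=\omega^0+\omega^1+\dots+\omega^n$, where $\omega^0$ is the transport of $f$ and $\omega^j$ is the transport of the $j$-th bubble.

Let $v^i=K*\omega^i$. Then $v^i_1=0$ on $\{x_1=0\}$, $v^i_2=0$ on $\{x_2=0\}$, and
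$$\nabla v^i(t,0)=\operatorname{diag}(s_i,-s_i),\qquad s_i(t)=\frac4\pi\int_Q\frac{y_1y_2}{|y|^4}\,\omega^i(t,y)\,dy .$$
Define
$$\lambda_j=\sum_{0\le i<j}s_i,\qquad W_j(t)=w_j+\int_0^t\lambda_j .$$
These functions are continuous in $(t,w)$.

**Lemma 5.** Let $f\in\mathcal D$ and $T'\ge1$. There are $\Lambda\ge1$ and $A_0$, depending only on $f$ and $T'$, such that (3.1) holds on $[0,T']$ for every chain of size $A\ge A_0$ and every $w$. Moreover, if $t\in[0,T']$, $W_n(t)\ge0$ and $\eta=2^{-m_n}e^{4-W_n(t)}$, then
$$\|\omega(t,\cdot+\eta e_2)-\omega(t)\|_{L^P}\ge c_P\,a_n2^{-2m_n/P}\qquad(1\le P<\infty). \tag{4.3}$$

*Proof.* Constants $C$ without subscripts are absolute.

**The background.** For large $A$, the $L^1\cap L^\infty$ norm of (4.2) is bounded in terms of $f$. The velocity is log-Lipschitz and vanishes at $0$. So there are $\rho_*,\mu>0$, depending only on $f,T'$, such that on $[0,T']$:

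* $\omega^0$ vanishes on $B(0,2\rho_*)$;
* all the bubbles lie in $B(0,C_{f,T'}2^{-\mu A})\subset B(0,\rho_*)$.

In particular $|\nabla v^0|+|\nabla^2v^0|\le C_{f,T'}$ on $B(0,\rho_*)$, and $|s_0|\le C_{f,T'}$.

**A bootstrap.** For $x\in Q\cap\operatorname{supp}\omega^j(0)$, $j\geq1$, put
$$E(t,x)=|\sigma(Y_tx)-\sigma(x)|+\Big|\zeta(Y_tx)-\zeta(x)-\int_0^t\lambda_j\Big| .$$
We claim that
$$E(t,x)\le Ct/A\qquad(0\le t\le T'). \tag{4.4}$$
For large $A$, by continuity, it suffices to prove this on an interval $[0,T_*]$ on which $E\le1$ for all such $x$ and all $j$.

On that interval $Q\cap\operatorname{supp}\omega^j(t)$ lies in
$$R_j=\{|\sigma+m_j\log2|\le2,\ |\zeta-W_j|\le2\}.$$
With $\rho_j=2^{-m_j}e^{|W_j|}$, we have $e^{-4}\rho_j\le|x|\le e^5\rho_j$ on $R_j$. Hence $\|\omega^j\|_{L^1}\le Ca_j\rho_j^2$ and $|s_j|\le Ca_j$. It follows that $|W_{j+1}-W_j|\le2+CT'/A\le3$, and so
$$\rho_{j+1}\le2^{-30}e^3\rho_j\le e^{-17}\rho_j . \tag{4.5}$$
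Thus the bubbles remain separated, however large the $W_j$ become.

Fix $x\in Q\cap\operatorname{supp}\omega^j(t)$ and put $V^i=\big(v_1^i(x)/x_1,\,-v_2^i(x)/x_2\big)$. There are four cases.

*Case $i=0$.* Apply the mean value theorem on the segments joining $x$ perpendicularly to the axes. This gives $|V^0-(s_0,s_0)|\le C_{f,T'}|x|\le1/A$ for large $A$.

*Case $1\le i<j$.* By (4.5), $|\nabla^2v^i|\le Ca_i/\rho_i$ on $B(0,|x|)$. The same argument gives $|V^i-(s_i,s_i)|\le Ca_i\rho_j/\rho_i$.

*Case $i>j$.* For $|z|\ge|x|/2$ we have $|v^i(z)|+|z||\nabla v^i(z)|\le Ca_i\rho_i^2/|z|$. If $x_1\ge x_2$, we bound $v_1^i/x_1$ directly. If $x_1<x_2$, we use the mean value theorem between $(0,x_2)$ and $x$. The second component is symmetric. Thus $|V^i|\le Ca_i(\rho_i/\rho_j)^2$.

*Case $i=j$.* Writing $\bar y=(y_1,-y_2)$, oddness gives
$$\frac{v^j_2(x)}{x_2}=\frac2\pi\int_{y_2>0}\frac{(x_1-y_1)\,y_2}{|x-y|^2|x-\bar y|^2}\,\omega^j(y)\,dy .$$
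On the support of the integrand, $y_2\le e^8x_2$ and $|x-\bar y|\ge\frac12(|x-y|+x_2)$. Therefore
$$\frac{|v_2^j(x)|}{x_2}\le Ca_j\int_{\mathbb R^2}\frac{x_2\,dz}{|z|(|z|+x_2)^2}\le Ca_j .$$
The first component is symmetric, so $|V^j|\le Ca_j$.

Summing over $i$ with (4.5) and $a_i\le1/A$ gives
$$|u_1(x)/x_1-\lambda_j|+|u_2(x)/x_2+\lambda_j|\le C/A .$$
Along trajectories, $2\dot\sigma=u_1/x_1+u_2/x_2$ and $2\dot\zeta=u_1/x_1-u_2/x_2$. This proves (4.4).

**Proof of (3.1).** Substitute $y=Y_tx$ in the formula for $s_j$, and use (4.1) and (4.4). We obtain
$$s_j=a_j\iint\chi(\sigma)h(\zeta)\,e^{O(T'/A)}\,k\big(\zeta+W_j+O(T'/A)\big)\,d\sigma\,d\zeta=a_jg(W_j)+O(T'a_j/A).$$
Together with $|s_0|\le C_{f,T'}$, this is (3.1).

**Proof of (4.3).** Every $x\in R_n$ satisfies $0<x_2\le\eta$, so $x+\eta e_2\in Q\setminus R_n$. Also
$$|x+\eta e_2|\le2e^5\rho_n<e^{-4}\rho_{n-1}\le\rho_* .$$
Hence $\omega(t,x+\eta e_2)=0$. For the same reason $\omega=\omega^n$ on $R_n$. So the left side of (4.3) is at least $\|\omega^n(t)\|_{L^P(Q)}=c_Pa_n2^{-2m_n/P}$. By (4.1), $c_P$ does not depend on $w_n$. ∎

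**Corollary 6.** Let $f\in\mathcal D$ and $R\ge1$. There is $c_1=c_1(f,R)>0$ such that every chain of sufficiently large size $A$ admits $w\in[-1,1]^n$ with
$$W_n(t)\ge c_1\sqrt A\qquad(1/R\le t\le R).$$

*Proof.* Take $T'=R$, take $\Lambda$ from Lemma 5, and let $T=\min\{1/R,\theta/(12\Lambda)\}$. With $t_j,\theta_j$ from Proposition 4, the map
$$w\longmapsto\Big(\Pi\big(\theta_j-\textstyle\int_0^{t_j}\lambda_j\big)\Big)_{j=1}^n$$
is continuous from $[-1,1]^n$ to itself. By Brouwer's theorem it has a fixed point. At that point both (3.1) and (3.2) hold, and Proposition 4 applies. ∎

## 5. Proof of Theorem 2

### The size of a chain

**Lemma 7.** For $f'=\sum_ja_jb_{w_j}(2^{m_j}\cdot)$ we have
$$\|K*f'\|_X+\|f'\|_{L^1\cap L^\infty}\le C_X\|(\psi_{m_j}a_j)_j\|_{\ell^r},$$
uniformly in the chain and in $w$.

*Proof.* The bubbles have disjoint supports in a fixed ball, which gives the bound in $L^1\cap L^\infty$. For $l,m\ge0$ and $|w|\le1$ we claim that
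$$\big|\Delta_l\big(K*[b_w(2^m\cdot)]\big)(x)\big|\le C\,2^{-l}\,2^{-|l-m|}(1+2^l|x|)^{-3}. \tag{5.1}$$

For $l\ge1$ we have $\Delta_lK=2^l\Theta(2^l\cdot)$, where $\hat\Theta$ is smooth and supported in an annulus. If $l\le m$, (5.1) follows because $b_w(2^m\cdot)$ is bounded and supported in $|x|\le C2^{-m}$. If $l>m$, write $\Theta$ as the bi-Laplacian of a Schwartz function and move the four derivatives onto $b_w$. This gives the bound $C2^{-l}2^{-4(l-m)}(1+2^m|x|)^{-3}$, which implies (5.1). For $l=0$, use $|\nabla^2S_0K|\le C(1+|x|)^{-3}$ and the vanishing of the moments of $b_w$ of orders $0$ and $1$.

Admissibility gives $\psi_l\le C\psi_m2^{|l-m|/2}$. Hence
$$2^{l(1+2/p)}\psi_l\,|\Delta_l(K*f')|\le Ce_l\,2^{2l/p}(1+2^l|x|)^{-3},\qquad e_l=\sum_j2^{-|l-m_j|/2}\psi_{m_j}a_j .$$
By Young's inequality, $\|e\|_{\ell^r}\le C\|(\psi_{m_j}a_j)\|_{\ell^r}$. The Besov bound follows at once.

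For the Triebel–Lizorkin bound, sum the right side over $l$. On the annulus $2^{-i-1}<|x|\le2^{-i}$, $i\in\mathbb Z$, the sum is at most $C2^{2i/p}\sum_le_l2^{-|l-i|/p}$. Its $L^p(\mathbb R^2)$ norm is therefore at most $C\|e\|_{\ell^p}$. This covers every $q\geq1$. ∎

### Norm inflation on a time interval

Write $\|\omega\|_{(P)}=\sup_j2^{2j/P}\tilde\psi_j\|\Delta_j\omega\|_{L^P}$.

**Proposition 8.** Let $f\in\mathcal D$, $\delta>0$, $3\le P<\infty$ and $R\ge1$. There is $f'\in\mathcal D$, supported in $B(0,\delta)$, with
$$\|K*f'\|_X+\|f'\|_{L^1\cap L^\infty}\le\delta,$$
such that the solution with datum $f+f'$ satisfies $\|\omega(t)\|_{(P)}>R$ for all $t\in[1/R,R]$.

*Proof.* Fix $\delta'\in(0,\frac12]$ with $2C_X\delta'\le\delta$. Let $N$ be a large multiple of $30$, and write $\Sigma=\Sigma_N\le N+1$. Let $m_1<\dots<m_n=N$ be the multiples of $30$ in $[\Sigma/2,N]$. Set
$$a_j=\delta'\,\Sigma^{2\gamma-1}\psi_{m_j}^{-r'}\quad(j<n),\qquad a_n=\delta'\,\Sigma^{2\gamma-1}\psi_N^{-1}.$$
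Since $\psi$ is nondecreasing and $\psi\ge1$,
$$\Sigma\ \ge\ \sum_{j<n}\psi_{m_j}^{-r'}\ \ge\ \frac{\Sigma-m_1-1}{30}\ \ge\ \frac\Sigma{90}$$
for large $N$. Thus $\delta'\Sigma^{2\gamma}/90\le A\le2\delta'\Sigma^{2\gamma}$.

Because $\gamma\le1/4$, we have $a_jA\le1$ and, for large $N$, $m_1\ge A$. So this is a chain, and $A\to\infty$ as $N\to\infty$. Because $2\gamma\le1/r'$,
$$\|(\psi_{m_j}a_j)\|_{\ell^r}\le\delta'\Sigma^{2\gamma-1}(\Sigma^{1/r}+1)\le2\delta' .$$
Choose $w$ by Corollary 6 and let $f'$ be the sum of the bubbles. By Lemma 7 it has the required size, and for large $N$ it has the required support.

Fix $t\in[1/R,R]$. Then $W:=W_n(t)\ge c_2\Sigma^\gamma\geq4$, with $c_2>0$ independent of $N$ and $t$. Let $\epsilon=\min\{1,c_2\}/(2P)$. We have $\psi_{j+1}/\psi_j\to1$, $\varepsilon_j\to0$ and $\Sigma_j^\gamma\le\Sigma^\gamma+|j-N|$. Therefore
$$\tilde\psi_j^{-1}\le C_\epsilon\,\psi_N^{-1}\,e^{\epsilon\Sigma^\gamma}\,2^{\epsilon|j-N|}\qquad(j\ge0),$$
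with $C_\epsilon$ independent of $N$.

Write $\eta=2^{-N}e^{4-W}=2^{-J}$. Then $2^{\epsilon|j-N|}\le e^{\epsilon W}2^{\epsilon|j-J|}$. By Bernstein's inequality,
$$\begin{aligned}\|\omega(t,\cdot+\eta e_2)-\omega(t)\|_{L^P}&\le C\|\omega(t)\|_{(P)}\sum_j\min\{1,2^{j-J}\}\,2^{-2j/P}\tilde\psi_j^{-1}\\&\le C\|\omega(t)\|_{(P)}\,\eta^{2/P}\,\psi_N^{-1}\,e^{\epsilon\Sigma^\gamma+\epsilon W}.\end{aligned}$$
Here we summed two geometric series, using $\epsilon<\min\{2/P,1-2/P\}$. Comparing with (4.3) gives
$$\|\omega(t)\|_{(P)}\ge c\,\Sigma^{-1}\exp\Big(\frac WP-\epsilon\Sigma^\gamma\Big)\ge c\,\Sigma^{-1}\exp\Big(\frac{c_2\Sigma^\gamma}{2P}\Big),$$
with $c>0$ independent of $N$ and $t$. The right side tends to infinity with $N$. ∎

Since $-\omega(-t)$ is also a solution, Proposition 8 holds equally with $[-R,-1/R]$ in place of $[1/R,R]$.

### Passing to a single datum

We use a standard lower-semicontinuity argument; compare [BGZ]. Give
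$$\mathcal K=\{\omega_0:\|\omega_0\|_{L^1}+\|\omega_0\|_{L^\infty}\le1\}$$
the metric $\int|\omega_0-\omega_0'|e^{-|x|}dx$.

If $\omega_0^{(l)}\to\omega_0$ in $\mathcal K$ and $t_l\to t$, then $\omega^{(l)}(t_l)\to\omega(t)$ weak-$*$ in $L^\infty$. To see this, note that $\partial_t\omega^{(l)}$ is bounded in $W^{-1,\infty}$. So any subsequence has a further subsequence converging weak-$*$, locally uniformly in time. The velocities then converge locally uniformly, because $K$ is locally integrable and vanishes at infinity, and the vorticities are bounded in $L^1\cap L^\infty$. The limit is a weak solution with datum $\omega_0$, and equals $\omega$ by Yudovich's uniqueness theorem.

By Fatou's lemma, $\|\cdot\|_{(P)}$ is lower semicontinuous under this convergence. Hence, for integers $P\ge3$, $R\ge1$ and each choice of sign, the set
$$\{\omega_0\in\mathcal K:\ \|\omega(\pm t)\|_{(P)}>R\ \text{ for all }t\in[1/R,R]\}$$
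is open in $\mathcal K$. It is also translation invariant. Enumerate these sets as $U_1,U_2,\dots$.

If $\omega_0\in\bigcap U_i$, then $\|\omega(t)\|_{(P)}=\infty$ for all $t\ne0$ and all integers $P\ge3$. By Bernstein's inequality, this gives the conclusion of Theorem 2 for all $1\le P<\infty$.

Assume $\delta\le1$. We choose $f_i\in C_c^\infty$ inductively so that $F_i=f_1+\dots+f_i\in U_i$. We then pick $r_i>0$ such that the closed ball of $\mathcal K$ with centre $F_i$ and radius $r_i$ lies in $U_i$. At each step we require
$$\|K*f_i\|_X+\|f_i\|_{L^1}+\|f_i\|_{L^\infty}\le2^{-i}\min\{\delta,r_1,\dots,r_{i-1}\}.$$
Then $\omega_0=\sum f_i$ lies in every $U_i$ and satisfies the required norm bound. It remains to choose the $f_i$.

For (a), apply Proposition 8 with $f=F_{i-1}$, where $F_0=0$. The series converges uniformly and the supports of the $f_i$ shrink to the origin. So (a) holds.

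For (b), apply Proposition 8 with $f=0$ to get $f_i'\in U_i$. As $|z|\to\infty$, we have $F_{i-1}(\cdot+z)+f_i'\to f_i'$ in $\mathcal K$. Since $U_i$ is open and translation invariant, $f_i=f_i'(\cdot-z_i)$ works for some $z_i$ with $|z_i|\ge i$. The sum is then locally finite, so $\omega_0$ and $u_0$ are smooth. ∎

## 6. Proof of Theorem 3

Put
$$d_j(t)=4^j\|\Delta_ju(t)\|_{L^2},\qquad\ell_j=\sqrt{\log(j+3)} .$$
By time reversal and the scaling $u\mapsto\lambda u(\lambda t,x)$, we may assume $t\ge0$ and $\sum(j+1)d_j(0)^2\le1$. We must then find an absolute time $T$. By Cauchy–Schwarz,
$$\|\nabla S_Nu_0\|_{L^\infty}+\int_{|\xi|\le2^N}|\hat\omega_0|\le C\sum_{j\le N}d_j(0)\le C\ell_N . \tag{6.1}$$

First let $u_0\in H^\infty$. We shall choose absolute constants $B,\Gamma\ge1$ and $T\le1/(B\Gamma)$. Suppose that on $[0,T_*]\subset[0,T]$,
$$\|\nabla S_ju(t)\|_{L^\infty}\le\Gamma\ell_j\qquad\text{for all }j\ge0. \tag{6.2}$$
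We will improve $\Gamma$ to $\Gamma/2$. Constants $C$ in Steps 1–3 do not depend on $B$ or $\Gamma$.

**Step 1: a losing estimate.** Write
$$u\cdot\nabla u=\sum_iS_{i-3}u\cdot\nabla\Delta_iu+\sum_i\Delta_iu\cdot\nabla S_{i+2}u .$$
By the Fourier supports, $\Delta_j(u\cdot\nabla u)-S_ju\cdot\nabla\Delta_ju$ equals
$$\sum_{|i-j|\le3}\Big([\Delta_j,S_{i-3}u]\cdot\nabla\Delta_iu+(S_{i-3}-S_j)u\cdot\nabla\Delta_j\Delta_iu\Big)+\sum_{i\ge j-4}\Delta_j(\Delta_iu\cdot\nabla S_{i+2}u).$$
For the first term use $\|[\Delta_j,a]b\|_{L^2}\le C2^{-j}\|\nabla a\|_{L^\infty}\|b\|_{L^2}$. In the other two terms, put the differentiated factor in $L^\infty$. The pressure and the transport term drop out of the $L^2$ estimate for $\Delta_ju$. With (6.2) we get
$$\frac d{dt}d_j^2\le C\Gamma\,d_j\sum_{i\ge j-5}4^{j-i}\ell_i\,d_i .$$

Let $\mu_j(t)=(j+1)^{1/2}e^{-B\Gamma t\ell_j}$. Since $B\Gamma t\le1$, the ratios $\mu_j/\mu_i$ and $\ell_i/\ell_j$ are at most $C(1+|i-j|)^C$. Young's inequality gives
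$$\frac d{dt}\sum_j\mu_j^2d_j^2\le(C-2B)\,\Gamma\sum_j\ell_j\mu_j^2d_j^2 .$$
Fix $B$ so that the right side is nonpositive. Then
$$\sum_j(j+1)e^{-2\ell_j}d_j(t)^2\le1 . \tag{6.3}$$
Put $\bar d_j=\sum_i2^{-|i-j|}d_i$. Since $e^{6\ell_j}\le C(j+1)$, another application of Young's inequality gives
$$\sum_je^{4\ell_j}\,\bar d_j(t)^2\le C . \tag{6.4}$$

**Step 2: following one dyadic block.** Fix $t_0\le T_*$ and $x_0\in\mathbb R^2$. Let $Y(t)$ be the trajectory with $Y(t_0)=x_0$. Let $G_j(t)$ be the Jacobian matrix of $S_ju(t)$ at $Y(t)$, and solve
$$\dot M_j=-M_jG_j,\qquad M_j(t_0)=\mathrm{Id}.$$
On $[0,t_0]$ we have $\det M_j=1$ and, by (6.2), $\|M_j^{\pm1}\|\le e^{\ell_j}$.

Fix an entry of the matrix $\nabla u$. For $j\ge1$, that entry of $\nabla\Delta_ju(t_0,x_0)$ equals $I_j(t_0)$, where
$$I_j(t)=\int\Theta_j(t,y)\,\omega(t,Y(t)+y)\,dy,\qquad\Theta_j(t,y)=4^j\Theta(2^jM_j(t)y).$$
Here $\Theta$ is a fixed Schwartz function with $\hat\Theta$ supported in $\frac12\le|\xi|\le2$. Since $\partial_t\Theta_j+G_jy\cdot\nabla\Theta_j=0$,
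$$\dot I_j=\int\nabla\Theta_j\cdot\big(u(Y+y)-u(Y)-G_jy\big)\,\big(\omega(Y+y)-S_j\omega(Y)\big)\,dy .$$
We could subtract the constant $S_j\omega(Y)$ because the vector field in the integrand is divergence free.

Splitting at frequency $2^j$ and using Bernstein's inequality gives
$$|u(Y+y)-u(Y)-G_jy|\le C2^{-j}\bar d_j(1+2^j|y|)^2,$$
$$|S_j\omega(Y+y)-S_j\omega(Y)|\le C\bar d_j2^j|y|,\qquad\|\omega-S_j\omega\|_{L^2}\le C2^{-j}\bar d_j .$$
Change variables to $z=2^jM_jy$, and use Cauchy–Schwarz for the term containing $\omega-S_j\omega$. This yields
$$|\dot I_j|\le C\|M_j\|\,\|M_j^{-1}\|^3\,\bar d_j^{\,2}\le Ce^{4\ell_j}\bar d_j^{\,2}.$$
By (6.4),
$$\sum_{j\ge1}|I_j(t_0)-I_j(0)|\le C . \tag{6.5}$$

**Step 3: the deformed annuli have bounded overlap.** By Plancherel's theorem,
$$|I_j(0)|\le C\int_{\Omega_j}|\hat\omega_0|,\qquad\Omega_j=\big\{\xi:\tfrac12\le2^{-j}|M_j(0)^{-\top}\xi|\le2\big\}.$$
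We have
$$\frac d{dt}\big(M_jM_{j+1}^{-1}\big)=M_j(G_{j+1}-G_j)M_{j+1}^{-1}.$$
The right side has norm at most $Ce^{2\ell_{j+1}}d_{j+1}\le C$, by (6.4). So $\|M_jM_{j+1}^{-1}\|\le1+CT\le\sqrt2$ if $T$ is small.

Therefore $2^{-j}|M_j(0)^{-\top}\xi|$ decreases by a factor of at least $\sqrt2$ from each $j$ to the next. Each $\xi$ thus lies in at most five of the sets $\Omega_j$. For $j\le N$, these sets lie in the ball $|\xi|\le2^{N+1}e^{\ell_N}\le2^{2N+3}$. By (6.1),
$$\sum_{j=1}^N|I_j(0)|\le C\ell_{2N+3}\le C\ell_N .$$

Combining this with (6.5) and $\|\nabla S_0u\|_{L^\infty}\le Cd_0\le C$ gives
$$\|\nabla S_Nu(t_0)\|_{L^\infty}\le C_*\ell_N ,$$
with $C_*\geq1$ absolute. We may take $C_*$ at least as large as the constant in (6.1). Choose $\Gamma=2C_*$. The function $t\mapsto\sup_j\|\nabla S_ju(t)\|_{L^\infty}/\ell_j$ is continuous, so (6.2) and (6.3) hold on all of $[0,T]$.

**Step 4: general data and uniqueness.** Let $u$ be a solution satisfying (6.2) and (6.3). In particular, $u$ is bounded in $H^2$. Let $v\in L^\infty([0,T];H^1)$ be any solution, and put $z=u-v$. The energy identity for $z$ is valid because $z\in L^\infty H^1$ and $\partial_tz\in L^\infty H^{-1}$. For every $j$ it gives
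$$\frac12\frac d{dt}\|z\|_{L^2}^2\le\|\nabla S_ju\|_{L^\infty}\|z\|_{L^2}^2+\|\nabla(u-S_ju)\|_{L^2}\|z\|_{L^4}^2\le\Gamma\ell_j\|z\|^2_{L^2}+C_v2^{-j},$$
where $C_v$ depends only on $\|v\|_{L^\infty H^1}$. Hence
$$\sup_{[0,T]}\|z\|_{L^2}^2\le e^{2\ell_j}\big(\|z(0)\|_{L^2}^2+2C_v2^{-j}\big),\qquad\text{and}\qquad e^{2\ell_j}2^{-j}\to0 . \tag{6.6}$$

For general $u_0$, Steps 1–3 apply uniformly to the smooth solutions with data $S_mu_0$. By (6.6), these solutions form a Cauchy sequence in $C([0,T];L^2)$. Their limit is a solution satisfying (6.2) and (6.3), which gives (1.2). Uniqueness follows from (6.6).

Finally, for $\beta<1/2$, (6.3) makes the high-frequency tails uniformly small in $H^{2,\beta}$. So continuity in $L^2$ implies continuity in $H^{2,\beta}$. ∎
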